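\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}

\title[One spectrum and a potential known on an arc]{Schr\"{o}dinger operators determined by one spectrum and a potential known on an arbitrary arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generic Schr\"{o}dinger operator on an interval is determined by one spectrum, the boundary conditions, and the potential on arbitrarily small neighborhoods of the two endpoints. We also prove that, for every spectrum and almost all norming constants, the Hochstadt--Lieberman threshold of half the interval does not depend on the position of the known arc.
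\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

In 1978, Hochstadt and Lieberman~\cite{HL78} showed that a single spectrum determines a Sturm--Liouville problem on $[0, \pi]$ as soon as the problem is known on $[0, \pi/2]$. Their theorem has since been carried over to the equation
\begin{equation} \label{eq:SL}
  -\bigl( y^{[1]} \bigr)' - s y^{[1]} - s^2 y = \lambda y, \qquad y^{[1]} := y' - s y,
\end{equation}
of Savchuk and Shkalikov~\cite{SS99}, in which $s \in \mathscr{L}_2(0, \pi)$ is real and the potential is the distribution $s'$. This was done by Hryniv and Mykytyuk~\cite{HM04} for constant boundary conditions, and by Guliyev~\cite[Subsection~5.3]{G19} for the conditions
\begin{equation} \label{eq:boundary}
  \frac{y^{[1]}(0)}{y(0)} = -f(\lambda), \qquad \frac{y^{[1]}(\pi)}{y(\pi)} = F(\lambda),
\end{equation}
where each of $f$ and $F$ is either a rational Herglotz--Nevanlinna function or the symbol $\infty$, which stands for the Dirichlet condition.

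Such problems are well understood when the known part is an interval containing an endpoint. Del Rio, Gesztesy and Simon~\cite{DGS97}, \cite{GS00} showed how to trade its length against eigenvalues. Horv\'{a}th~\cite{H05} and Makarov and Poltoratski~\cite{MP05} found necessary and sufficient conditions for uniqueness. See~\cite{B23} for a survey and \cite{DLL26}, \cite{XYBX26} for recent work on Bessel operators.

For other positions of the known part there is an obstruction. The potentials $q(x)$ and $q(\pi - x)$ have the same Dirichlet spectrum, and they may differ only near the midpoint, or only near the endpoints. The available results for an interior subinterval, such as~\cite{GW15}, therefore assume additional information about eigenfunctions. To our knowledge, it has not been decided whether this failure of uniqueness is the rule or the exception.

Here we answer this question when the known part is an arc of the circle obtained by gluing $0$ to $\pi$. Thus it is either an \emph{inner arc} $[a, \pi - b]$ or an \emph{outer arc} $[0, a] \cup [\pi - b, \pi]$, where $a, b > 0$ and $a + b < \pi$. In the second case the boundary conditions are known too, while in the first only their indices are. There are three different thresholds.
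\begin{enumerate}
\item \emph{All problems.} If $a, b < \pi/2$, then the problems not determined by their spectrum and the outer arc are dense in every isospectral set, however close the length of the arc is to $\pi$ (Theorem~\ref{thm:dense}).
\item \emph{Almost all problems.} Fix any spectrum and choose the norming constants at random. With probability one, the problem is determined by its spectrum and any arc, inner or outer, of length greater than $\pi/2$, and by no arc of length less than $\pi/2$ (Theorems~\ref{thm:long} and~\ref{thm:short}).
\item \emph{Generic problems.} For a dense $G_\delta$ set of potentials, the problem is determined by its spectrum and \emph{every} outer arc, however short (Theorem~\ref{thm:generic}). This set contains explicit potentials, for instance $e^x$ and $1/(1 + x)$ (Theorem~\ref{thm:strip}).
\end{enumerate}
In the uniqueness statements the competing potential is an arbitrary element of $\mathscr{W}_2^{-1}(0, \pi)$, and it is not assumed to be close to the given one. We believe that the last two statements are new even for Dirichlet boundary conditions. Arcs of length exactly $\pi/2$ in the second statement, and sets consisting of several arcs, are not treated.

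Our proofs borrow several ideas. The description of isospectral sets comes from~\cite{G19}. Lemma~\ref{lem:end} is a form of Simon's local Borg--Marchenko theorem~\cite{S99}, and we prove it by the method of Bennewitz~\cite{B01}. The generic result rests on a convexity property of norming constants, related to the extremal role of the even potential in an isospectral set~\cite{PT87}. We combine it with the L\'{e}vy--Raikov argument on analytic characteristic functions~\cite[Chapter~7]{L70}. The almost sure results rest on an entropy count in the spirit of Kolmogorov and Tikhomirov~\cite{KT59}. We encode entire functions by the positions of their zeros relative to the spectrum, and this is what yields the exact constant.

Section~\ref{sec:preliminaries} fixes the notation and expresses agreement near an endpoint in spectral terms. Section~\ref{sec:random} deals with random norming constants: Subsections~\ref{ss:windows} and~\ref{ss:counting} contain the entropy count, and Subsection~\ref{ss:linear} applies it to a linear problem. Section~\ref{sec:generic}, which is independent of Section~\ref{sec:random}, concerns outer arcs. We construct examples of nonuniqueness in Subsection~\ref{ss:dense}, give a sufficient condition for uniqueness in Subsection~\ref{ss:rigid}, and deduce the generic result in Subsection~\ref{ss:baire}. Section~\ref{sec:almost} establishes the threshold $\pi/2$, with long arcs in Subsection~\ref{ss:long} and short arcs in Subsection~\ref{ss:short}.

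\section{Preliminaries} \label{sec:preliminaries}

\subsection{Notation} \label{ss:notation}

We follow the conventions of~\cite{G19}. A rational Herglotz--Nevanlinna function has the form
$$
  f(\lambda) = \alpha_0 \lambda + \alpha + \sum_{j=1}^d \frac{\alpha_j}{\nu_j - \lambda}, \qquad \alpha_0 \ge 0, \quad \alpha \in \mathbb{R}, \quad \alpha_j > 0, \quad \nu_1 < \ldots < \nu_d.
$$
If $\alpha_0 > 0$, we put $\ind f := 2d + 1$ and $f_\downarrow(\lambda) := \alpha_0^{-1} \prod_j (\nu_j - \lambda)$. Otherwise $\ind f := 2d$ and the factor $\alpha_0^{-1}$ is omitted. In both cases $f_\uparrow := f f_\downarrow$. For $f = \infty$ we put $\ind f := -1$, $f_\uparrow := -1$ and $f_\downarrow := 0$. The problem (\ref{eq:SL})--(\ref{eq:boundary}) is denoted by $\mathscr{P}(s, f, F)$, and
$$
  M := \ind f, \qquad N := \ind F, \qquad L := (M + N)/2.
$$
We do not distinguish $\mathscr{P}(s, f, F)$ from $\mathscr{P}(s + \alpha, f + \alpha, F - \alpha)$, since the two describe the same equation and the same boundary conditions. Objects related to a second problem carry a tilde.

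Two problems \emph{agree on an inner arc} if $\wt s - s$ is constant there. They \emph{agree on $[0, a]$} if $\wt s = s + \alpha$ on $[0, a]$ and $\wt f = f + \alpha$ for some constant $\alpha$. They \emph{agree on $[\pi - b, \pi]$} if $\wt s = s + \alpha'$ there and $\wt F = F - \alpha'$ for some constant $\alpha'$. They \emph{agree on an outer arc} if they agree on both of its pieces. We say that a problem is \emph{determined by an arc} if no other problem with the same spectrum and the same indices agrees with it on this arc. For outer arcs the equality of the indices is automatic.

Throughout, $\lambda = k^2$. We denote by $\mathscr{E}_\tau$ the set of real entire functions $h(\lambda)$ such that
$$
  |h(k^2)| \le C (1 + |k|)^p e^{\tau |\im k|}
$$
for some $p$ and $C$. We write $h \in \mathscr{S}_\tau$ if, with $\tau$ replaced by some smaller number, such an estimate holds for every $p \in \mathbb{R}$. Let $\theta(k^2)$ be the cosine transform of a smooth probability density supported in $[0, 1/2]$, and put $\theta_\eps(\lambda) := \theta(\eps^2 \lambda)$. Then $\theta_\eps \in \mathscr{S}_\eps$, $|\theta_\eps(k^2)| \le e^{\eps |\im k|}$, and $\theta_\eps \to 1$ as $\eps \to 0$.

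We will also meet entire functions of $k$ satisfying
\begin{equation} \label{eq:growth}
  |H(k)| \le C \exp \bigl( \tau |\im k| + C \sqrt{|k|} \bigr).
\end{equation}
If such a function is not identically zero and has $n(\varrho)$ zeros in $|k| < \varrho$, then Jensen's formula gives
\begin{equation} \label{eq:Jensen}
  \int_1^R \frac{n(\varrho)}{\varrho} \,\du \varrho \le \frac{2 \tau}{\pi} R + O \bigl( \sqrt{R} \bigr).
\end{equation}
In particular, for $\tau < \pi$ it cannot vanish on a two-sided real sequence of density one.

\subsection{Characteristic function and isospectral sets} \label{ss:isospectral}

The facts up to Lemma~\ref{lem:identify} are taken from \cite[Subsections~2.2--2.4, 4.1, 4.3 and~5.1]{G19}. Let $\varphi$ and $\psi$ be the solutions of~(\ref{eq:SL}) with
$$
  \bigl( \varphi, \varphi^{[1]} \bigr)(0, \lambda) = (f_\downarrow, -f_\uparrow)(\lambda), \qquad \bigl( \psi, \psi^{[1]} \bigr)(\pi, \lambda) = (F_\downarrow, F_\uparrow)(\lambda).
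$$
Put $W(y, z) := y z^{[1]} - y^{[1]} z$ and $\chi := W(\varphi, \psi)$. For fixed $x \in (0, \pi)$ and $|k| \to \infty$ we have
\begin{equation} \label{eq:asymptotics}
\begin{aligned}
  \bigl( \varphi, k^{-1} \varphi^{[1]} \bigr) &= k^M \bigl( (\cos \vartheta, -\sin \vartheta) + o(e^{x |\im k|}) \bigr), & \vartheta &:= k x + M \pi / 2, \\
  \bigl( \psi, k^{-1} \psi^{[1]} \bigr) &= k^N \bigl( (\cos \vartheta', \sin \vartheta') + o(e^{(\pi - x) |\im k|}) \bigr), & \vartheta' &:= k (\pi - x) + N \pi / 2, \\
  \chi &= k^{2L + 1} \bigl( \sin \pi (k + L) + o(e^{\pi |\im k|}) \bigr).
\end{aligned}
\end{equation}
Hence $1/\chi = O(|k|^{-2L-1} e^{-\pi |\im k|})$ on the circles $C_j$ given by $|k| = j - L + 1/2$, where $j$ is a large integer.

The eigenvalues $\lambda_0 < \lambda_1 < \ldots$ are the zeros of $\chi$. They are simple, and they determine $\chi$. For $\lambda < \lambda_0$ the solution $\varphi$ is positive on $(0, \pi)$. We have
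$$
  \psi(x, \lambda_n) = \beta_n \varphi(x, \lambda_n), \qquad \chi'(\lambda_n) = \beta_n \gamma_n,
$$
where $\gamma_n > 0$ are the norming constants. With $\ell_2(1)$ denoting a square summable remainder,
\begin{gather}
  k_n := \sqrt{\lambda_n} = n - L + \ell_2(1), \qquad \gamma_n = \frac{\pi}{2} (n - L)^{2M} (1 + \ell_2(1)), \label{eq:data} \\
  \chi'(\lambda_n) = (-1)^n (n - L)^{2L} \Bigl( \frac{\pi}{2} + \ell_2(1) \Bigr). \notag
\end{gather}
Conversely, any strictly increasing sequence $\lambda_n$ and any positive sequence $\gamma_n$ satisfying~(\ref{eq:data}) belong to exactly one problem, and its indices are $M$ and $N$.

Replacing $s(x)$, $f(\lambda)$, $F(\lambda)$ by $s(x) + \alpha x$, $f(\lambda - \alpha)$, $F(\lambda - \alpha) - \alpha \pi$ shifts the spectrum by $\alpha$ and affects neither $\beta_n$, nor $\gamma_n$, nor agreement on an arc. We therefore assume $\lambda_0 \ge 1$, and define real numbers $t_n$ by
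\begin{equation} \label{eq:t}
  \beta_n = (-1)^n k_n^{N - M} e^{t_n}.
\end{equation}
The facts just listed say that the problems with a given spectrum and given indices correspond bijectively to the sequences $t \in \ell_2$. We call the collection of these problems an \emph{isospectral set} and give it the topology of $\ell_2$.

\begin{lemma} \label{lem:identify}
Consider two problems in the same isospectral set. Let $\lambda < \lambda_0$, and let $y$ and $z$ be real solutions of~(\ref{eq:SL}) with $W(y, z) = \chi(\lambda)$. If $y \wt\psi = z \wt\varphi$ on an open interval, then $\wt\varphi = \pm y$ and $\wt s - s$ is constant on this interval.
\end{lemma}
\begin{proof}
Since $\wt\varphi > 0$ and $y$, $z$ have no common zeros, $y$ does not vanish on the interval. Differentiating $\wt\psi / \wt\varphi = z / y$ gives $\chi / \wt\varphi^2 = \chi / y^2$. Thus $y$ solves both equations. Writing~(\ref{eq:SL}) as $-(y' - s y)' - s y' = \lambda y$ and subtracting, we find that $(\wt s - s) y$ is locally absolutely continuous with derivative $(\wt s - s) y'$. Hence $\wt s - s$ is constant.
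\end{proof}

\subsection{Agreement near an endpoint} \label{ss:endpoint}

For a polynomially bounded real sequence $u$, the notation $u \perp \mathscr{S}_\tau$ means that $\sum_n u_n h(\lambda_n) = 0$ for all $h \in \mathscr{S}_\tau$. If $u$ decreases faster than any power of $n$, we put
$$
  \mathcal{C}[u](\lambda) := \sum_j \frac{u_j}{\lambda - \lambda_j}, \qquad \mathcal{C}_n[u] := \sum_{j \ne n} \frac{u_j}{\lambda_n - \lambda_j}.
$$

\begin{lemma} \label{lem:Cauchy}
Let $u \perp \mathscr{S}_\tau$. For each $\lambda$ outside the spectrum there is a number $m(\lambda)$ such that
\begin{equation} \label{eq:Cauchy}
  \sum_n \frac{u_n h(\lambda_n)}{\lambda - \lambda_n} = m(\lambda) h(\lambda), \qquad h \in \mathscr{S}_\tau.
\end{equation}
If in addition $u$ decreases faster than any power, then $\sum_n u_n \lambda_n^p = 0$ and $\mathcal{C}[u] = O(|k|^{-p} e^{-\tau' |\im k|})$ on $\bigcup_j C_j$, for every integer $p \ge 0$ and every $\tau' \in (0, \tau)$.
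\end{lemma}
\begin{proof}
For $h_1, h_2 \in \mathscr{S}_\tau$, the function $\zeta \mapsto (h_1(\lambda) h_2(\zeta) - h_2(\lambda) h_1(\zeta)) / (\lambda - \zeta)$ is a complex linear combination of elements of $\mathscr{S}_\tau$, so it is annihilated by $u$. Fixing $h_1$ with $h_1(\lambda) \ne 0$, we obtain~(\ref{eq:Cauchy}).

If $u$ decreases rapidly, then multiplying by $\theta_\eps$ and letting $\eps \to 0$ extends both the orthogonality and~(\ref{eq:Cauchy}) to $h \in \mathscr{E}_{\tau'}$. The choice $h = 1$ shows that $m = \mathcal{C}[u]$. The choices $h = \lambda^p \cos \tau' k$ and $h = \lambda^p k \sin \tau' k$ give the estimate, because the left side of~(\ref{eq:Cauchy}) is bounded on the circles.
\end{proof}

To two problems in the same isospectral set we attach the sequences
\begin{equation} \label{eq:mu}
  \mu_n := \frac{\wt\beta_n - \beta_n}{\chi'(\lambda_n)} = \frac{1}{\wt\gamma_n} - \frac{1}{\gamma_n}, \qquad \mu_n^* := \frac{\wt\beta_n^{-1} - \beta_n^{-1}}{\chi'(\lambda_n)} = -\frac{\mu_n}{\beta_n \wt\beta_n}.
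\end{equation}

\begin{lemma} \label{lem:end}
For $0 < a < \pi/2$ the following are equivalent:
\begin{enumerate}
\item[(i)] the problems agree on $[0, a]$;
\item[(ii)] there is $D \in \mathscr{E}_{\pi - 2a}$ such that $\wt\beta_n - \beta_n = D(\lambda_n)$ for all $n$;
\item[(iii)] $\mu \perp \mathscr{S}_{2a}$.
\end{enumerate}
The same holds for $[\pi - a, \pi]$, with $\beta_n^{-1}$, $\wt\beta_n^{-1}$, $\mu^*$ in place of $\beta_n$, $\wt\beta_n$, $\mu$.
\end{lemma}
\begin{proof}
Assume (i), and add a constant to $\wt s$ so that $\wt s = s$ on $[0, a]$. On this interval $\wt\varphi = \varphi$ and $W(\varphi, \wt\psi - \psi) = \chi - \chi = 0$. Hence $\wt\psi - \psi = D(\lambda) \varphi$ there. The function $D$ is entire because $\varphi$ and $\varphi^{[1]}$ never vanish together. Evaluating at $x = a$ and using~(\ref{eq:asymptotics}), we obtain $D \in \mathscr{E}_{\pi - 2a}$, and (ii) follows.

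If (ii) holds and $h \in \mathscr{S}_{2a}$, then the integrals of $h D / \chi$ over $C_j$ tend to zero. This gives (iii).

Assume (iii) and fix $x \in (0, a)$. The function $(\varphi \wt\psi - \wt\varphi \psi) / \chi$ is $O(1/k)$ on the circles $C_j$, and its residues $\mu_n (\varphi \wt\varphi)(x, \lambda_n)$ are bounded. Therefore
$$
  \frac{\varphi \wt\psi - \wt\varphi \psi}{\chi}(x, \lambda) = \sum_n \frac{\mu_n (\varphi \wt\varphi)(x, \lambda_n)}{\lambda - \lambda_n} = m(\lambda) (\varphi \wt\varphi)(x, \lambda).
$$
For the last equality we applied~(\ref{eq:Cauchy}) to $h = \theta_\eps \varphi \wt\varphi$ and let $\eps \to 0$. The number $m(\lambda)$ does not depend on $x$, so Lemma~\ref{lem:identify} applies with $y = \varphi$ and $z = \psi + m \chi \varphi$. It shows that $\wt s - s$ equals a constant $\alpha$ on $[0, a]$ and that $\wt\varphi = \varphi$ there for all $\lambda < \lambda_0$. Comparing the initial values gives $\wt f = f + \alpha$.

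The statement for the right endpoint follows by reflection.
\end{proof}

\section{Random norming constants} \label{sec:random}

In this section and in Section~\ref{sec:almost} we fix an arbitrary isospectral set and a probability measure on it with the following property: \emph{the coordinates $t_n$ are independent and have densities bounded by $C (n + 1)^\kappa$}, for some $\kappa \ge 0$. For example, $(n + 1) t_n$ may be independent standard Gaussian variables. Our goal is to show that a typical sequence $t$ cannot be computed from two entire functions whose types add up to less than $\pi$.

\subsection{Windows and admissible pairs} \label{ss:windows}

Fix $\delta \in (0, 1/6)$. A \emph{window} is a pair of positive integers $(c, r)$ with $c^{1/5} \le r \le c^{1/4}$; only large $c$ will matter. For a given window we put
$$
  B_j := \{ k \in \mathbb{C} \colon |k - c| < (1 - j \delta) r \}, \qquad I_j := \{ n \colon k_n \in B_j \}, \qquad j = 0, \ldots, 4,
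$$
and
$$
  \eta := c^{-A}, \qquad A := (2 \kappa + 9) / \delta.
$$
By~(\ref{eq:data}), $|I_j| = 2 (1 - j \delta) r + O(1)$.

Let $H$ and $G$ be holomorphic in $B_0$ and real on the real axis. We call the pair $(H, G)$ \emph{admissible} if the two functions together have at most $2 (1 - 5 \delta) r$ zeros in $B_0$, counted with multiplicity, and each of them can be written as
\begin{equation} \label{eq:factor}
  \pm e^{\omega(k)} \prod_\zeta (k - \zeta), \qquad |\re \omega| \le c^2 \text{ in } B_1.
\end{equation}
Here $\zeta$ runs over the zeros of that function in $B_0$, and $\omega$ is holomorphic in $B_0$ and real on the real axis. A zero is \emph{close} if it lies within distance $\eta$ of some $k_n$. The corresponding indices $n$ form the \emph{exceptional set} $Z$ of the pair.

\begin{lemma} \label{lem:windows}
Let $H$ and $G$ be even real entire functions of $k$, neither identically zero, which satisfy~(\ref{eq:growth}) with $\tau = \tau_1$ and $\tau = \tau_2$ respectively. If $\tau_1 + \tau_2 < (1 - 6 \delta) \pi$, then $(H, G)$ is admissible in infinitely many windows.
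\end{lemma}
\begin{proof}
There are arbitrarily large $R$ for which $H G$ has at most $(1 - 6 \delta) R$ zeros in the half-annulus $R \le |k| < 2R$, $\re k > 0$. Indeed, otherwise evenness would give $n(\varrho) \ge 2 (1 - 6 \delta) \varrho - C$, contrary to~(\ref{eq:Jensen}). Put $r := \lfloor R^{1/4} \rfloor$. The half-annulus contains $R / (2r) - O(1)$ disjoint discs of radius $r$ with integer centers. For large $R$, one of them contains at most $2 (1 - 5 \delta) r$ zeros.

To estimate $\omega$, write $H(k) = C k^{2m} \prod (1 - k^2 / \zeta^2)$ and remove the factors $k - \zeta$ with $\zeta \in B_0$. The remaining zeros are at distance at least $1$ from $B_1$. The $O(c)$ factors with $|\zeta| \le 4c$ contribute $O(\log c)$ each to $\re \omega$, and the other factors contribute $O(c)$ in total. Hence $\re \omega = O(c \log c)$ in $B_1$. The same applies to $G$.
\end{proof}

\subsection{Counting} \label{ss:counting}

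In the next lemma, a zero that is not close costs one factor $\eta^{-1}$ to record. A close zero does not cost this factor, but it makes one index unusable. Either way, a zero accounts for at most one coordinate of $t$.

\begin{lemma} \label{lem:classes}
For all sufficiently large $c$, the admissible pairs can be divided into classes with the following properties.
\begin{enumerate}
\item[(i)] The set $Z$ depends only on the class, and $\sum \eta^{|I_4 \setminus Z|} \le c^{3r} \eta^{\delta r}$, where the sum is over all classes.
\item[(ii)] Let $(H, G)$ and $(H^\sharp, G^\sharp)$ be in the same class, let $n \in I_2 \setminus Z$, and let $H G$ have no zeros in $|k - k_n| < 2d$, where $0 < d \le 1/2$. Then $H^\sharp / H$ and $G^\sharp / G$ are $1 + O(r \eta)$ for $|k - k_n| \le d$, with an absolute implied constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Delta(\zeta) := \min_n |\zeta - k_n|$. Divide the set $\{ \zeta \in B_0 \colon \Delta(\zeta) > \eta \}$ into cells, each of diameter at most $\eta$ times the infimum of $\Delta$ over the cell. A dyadic decomposition in $\Delta$ shows that $O(\eta^{-2} r \log c) \le c \eta^{-2}$ cells suffice. In the same way, $c \eta^{-1}$ cells suffice for the real points of this set.

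For each of $H$ and $G$ we record the following:
\begin{itemize}
\item the sign in~(\ref{eq:factor}) and the index $n$ of every close zero;
\item the cell of every other real zero, and of one zero from every other conjugate pair;
\item the function $\omega$, with accuracy $\eta$, on the disc $|k - c| \le (1 - 3\delta/2) r$.
\end{itemize}
The Taylor coefficients of $w \mapsto \omega(c + (1 - \delta) r w)$ are bounded by $2 c^2$. For the last item it is thus enough to round $O(\log c)$ of them, which leaves $\exp O(\log^2 c)$ possibilities. A class consists of all pairs with the same record.

There are at most $c^{2r} \eta^{j - p} \exp O(\log^2 c)$ classes with $p$ zeros of which $j$ are close. For these classes $|Z| \le j$. Since $|I_4| - p \ge 2 \delta r - O(1) \ge \delta r$, summation over $p$ and $j$ gives (i).

In (ii), the zeros of the two pairs are matched by the record. If $\zeta$ is not close, then $|\zeta^\sharp - \zeta| \le \eta |k_n - \zeta| \le 2 \eta |k - \zeta|$. If $\zeta$ is close, then $|\zeta^\sharp - \zeta| \le 2 \eta$, and $|k - \zeta| \ge 1/4$ because $n \notin Z$. Hence each of the $O(r)$ factors in~(\ref{eq:factor}) changes by a factor $1 + O(\eta)$.
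\end{proof}

\begin{lemma} \label{lem:rare}
Suppose that a set $\mathcal{X} \subset \ell_2$ is given for each window. Suppose that every $t \in \mathcal{X}$ can be assigned an admissible pair and one of at most $c^r$ labels in such a way that
$$
  |t_n - t_n^\sharp| \le c \eta, \qquad n \in I_4 \setminus Z,
$$
whenever $t$ and $t^\sharp$ have the same class and the same label. Then almost every $t$ belongs to $\mathcal{X}$ for only finitely many windows.
\end{lemma}
\begin{proof}
The sequences with a given class and label lie in a set of probability at most $(c^{\kappa + 2} \eta)^{|I_4 \setminus Z|}$. Since $|I_4| \le 2r$, Lemma~\ref{lem:classes} shows that $\mathcal{X}$ lies in a set of probability at most $c^{(2 \kappa + 8) r} \eta^{\delta r} = c^{-r}$. These bounds are summable over all windows, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{A linear problem} \label{ss:linear}

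By Lemma~\ref{lem:end} and~(\ref{eq:mu}), a second problem agreeing with the given one on an outer arc produces two sequences, each orthogonal to some $\mathscr{S}_\tau$, whose ratio is $\beta_n \wt\beta_n$. We now construct such sequences with a prescribed ratio. A real sequence $\Omega$ is called \emph{$(p, \eps)$-regular} if there are numbers $\alpha_1, \ldots, \alpha_p \in [-\eps, \eps]$ such that
$$
  \Bigl| \Omega_n - 1 - \sum_{i=1}^p \alpha_i \lambda_n^{-i} \Bigr| \le \eps \lambda_n^{-p}, \qquad n \ge 0.
$$

\begin{lemma} \label{lem:linear}
Let $\tau_1, \tau_2 > 0$ and $\tau_1 + \tau_2 < \pi$. For almost every $t$ there are $p$, $\eps_0 > 0$ and $K$ with the following property. For every $(p, \eps_0)$-regular $\Omega$ there exist $u \perp \mathscr{S}_{\tau_1}$ and $v \perp \mathscr{S}_{\tau_2}$ such that
$$
  u_0 = 1, \qquad v_n = \beta_n^2 \Omega_n u_n, \qquad |u_n| + |v_n| \le K e^{-\sqrt{k_n} / 2}.
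$$
\end{lemma}
\begin{proof}
Choose $\delta$ with $\tau_1 + \tau_2 < (1 - 6 \delta) \pi$ and an integer $p \ge A$. For each window let $\mathcal{X}$ consist of those $t$ with $|t_n| \le 1$ for $n \in I_0$ for which some admissible pair satisfies
\begin{equation} \label{eq:ratio}
  \bigl| e^{2 t_n} + H(k_n) / G(k_n) \bigr| \le \eta, \qquad n \in I_4 \setminus Z.
\end{equation}
By Lemma~\ref{lem:classes}, these sets satisfy the hypothesis of Lemma~\ref{lem:rare} with a single label. Fix $t$ belonging to only finitely many of them.

For $h \in \mathscr{S}_{\tau_1}$ and $g \in \mathscr{S}_{\tau_2}$ put $z_n := h(\lambda_n) + \beta_n^2 \Omega_n g(\lambda_n)$. It suffices to find $\eps_0$ and $C$ such that
\begin{equation} \label{eq:dual}
  |z_0| \le C \sup_{n \ge 1} |z_n| e^{-\sqrt{k_n}}
\end{equation}
for all $h$, $g$ and all $(p, \eps_0)$-regular $\Omega$. Indeed, the Hahn--Banach theorem in the space of null sequences then gives $u$ with $u_0 = 1$, $\sum_{n \ge 1} |u_n| e^{\sqrt{k_n}} \le C$, and $\sum_n u_n z_n = 0$ for all $h$ and $g$.

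Put $l := |N - M|$, $H(k) := \lambda^l h(\lambda)$ and $G(k) := \lambda^{l + N - M} g(\lambda)$. By~(\ref{eq:t}), $\lambda_n^l z_n = H(k_n) + e^{2 t_n} \Omega_n G(k_n)$. If no $\eps_0$ and $C$ work, then there are $(p, 1/j)$-regular sequences $\Omega^j$ and functions $H_j$, $G_j$ of this form such that
\begin{gather}
  \max_{k \in \mathbb{R}} \bigl( |H_j(k)| + |G_j(k)| \bigr) e^{-2 \sqrt{|k|}} = 1, \notag \\
  \bigl| H_j(k_n) + e^{2 t_n} \Omega_n^j G_j(k_n) \bigr| \le j^{-1} \lambda_n^l e^{\sqrt{k_n}}, \qquad n \ge 1. \label{eq:small}
\end{gather}
Let the maximum be attained at $\xi_j \ge 0$, and put $(H_j^*, G_j^*) := e^{-2 \sqrt{\xi_j}} (H_j, G_j)$. On the real axis these functions are bounded by $e^{2 \sqrt{|k - \xi_j|}}$. The Poisson estimate in the two half-planes therefore gives
\begin{equation} \label{eq:Poisson}
  |H_j^*(k)| \le \exp \bigl( \tau_1 |\im k| + C \sqrt{|k - \xi_j|} \bigr)
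\end{equation}
with an absolute constant $C$, and likewise for $G_j^*$ with $\tau_2$. Passing to a subsequence, we may assume that $\xi_j$ either converges or tends to infinity.

In the first case a subsequence of $(H_j, G_j)$ converges to a pair $(H, G) \ne (0, 0)$ of even functions satisfying~(\ref{eq:growth}) with $\tau_1$ and $\tau_2$, and $H(k_n) + e^{2 t_n} G(k_n) = 0$ for $n \ge 1$. If one of them vanished identically, then so would the other, by~(\ref{eq:Jensen}). Lemma~\ref{lem:windows} now places $t$ in infinitely many of the sets $\mathcal{X}$, a contradiction.

In the second case we may assume that $H_j^*(\xi_j + \cdot)$ and $G_j^*(\xi_j + \cdot)$ converge, and that $\xi_j$ converges modulo one. The limits are not both zero. Since $t_n \to 0$, (\ref{eq:small}) shows that their sum vanishes on a translate of $\mathbb{Z}$, and hence identically. Thus the limits are nonzero and differ only in sign. They cannot vanish on a translate of $\mathbb{Z}$, so there are integers $c = c_j = \xi_j + O(1)$ at which $|H_j^*|$ and $|G_j^*|$ are bounded below by a positive constant.

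Apply Jensen's formula to $H_j^* G_j^*$ in the disc of radius $c^{1/4}$ about $c$. By~(\ref{eq:Poisson}), for large $j$ there is an integer $r \in [c^{1/5}, c^{1/4}]$ such that this product has at most $2 (1 - 5 \delta) r$ zeros in $B_0$. Factor $H_j^*$ and $G_j^*$ as in~(\ref{eq:factor}). The maximum principle in $|k - c| \le 2r$ gives $\re \omega \le C r$ in $B_0$, while $\re \omega(c) \ge -C r \log r$. By Harnack's inequality, $\re \omega = O(r \log r)$ in $B_1$. Consequently
$$
  |G_j^*(k_n)| \ge e^{-C r \log c}, \qquad n \in I_4 \setminus Z.
$$
Let $Q(k) := 1 + \sum_i \alpha_i k^{-2i}$, with the coefficients belonging to $\Omega^j$. Then $(H_j^*, Q G_j^*)$ is admissible, and division of~(\ref{eq:small}) by $Q(k_n) G_j(k_n)$ gives
$$
  \Bigl| e^{2 t_n} + \frac{H_j^*(k_n)}{Q(k_n) G_j^*(k_n)} \Bigr| \le C c^{-2p} + e^{-\sqrt{c} + C r \log c} \le \eta, \qquad n \in I_4 \setminus Z,
$$
for all large $j$. This is~(\ref{eq:ratio}), so $t$ again belongs to infinitely many of the sets $\mathcal{X}$. The contradiction proves~(\ref{eq:dual}).
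\end{proof}

\section{Inverse problems for generic potentials} \label{sec:generic}

\subsection{Examples of nonuniqueness} \label{ss:dense}

We first show that the Hochstadt--Lieberman theorem, as a statement about all problems, does not survive when the known part is split between the two ends.

\begin{theorem} \label{thm:dense}
Let $a, b < \pi/2$. The problems not determined by $[0, a] \cup [\pi - b, \pi]$ are dense in every isospectral set.
\end{theorem}
\begin{proof}
Let $t^0$ be finitely supported, and let $\beta_n^0$ correspond to it by~(\ref{eq:t}). Take a nonzero $h \in \mathscr{S}_{\pi - 2 \max \{a, b\}}$ that is divisible by $\lambda^{|N - M|}$ and vanishes at $\lambda_n$ whenever $t_n^0 \ne 0$. For $\eps > 0$ define $\vartheta_n$ by $2 \sinh \vartheta_n = \eps \beta_n^0 h(\lambda_n)$. The sequences $t := t^0 - \vartheta$ and $\wt t := t^0 + \vartheta$ are distinct by~(\ref{eq:Jensen}), and they tend to $t^0$ in $\ell_2$ as $\eps \to 0$. Moreover,
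$$
  \wt\beta_n - \beta_n = \eps \lambda_n^{N - M} h(\lambda_n), \qquad \wt\beta_n^{-1} -\beta_n^{-1} = -\eps h(\lambda_n).
$$
By Lemma~\ref{lem:end}, the two problems agree on the arc.
\end{proof}

\subsection{Problems determined by every outer arc} \label{ss:rigid}

The left endpoint imposes linear conditions on $\wt\beta_n$, and the right endpoint imposes linear conditions on $1 / \wt\beta_n$. The strict convexity of $x \mapsto 1/x$ for $x > 0$ lets us play these against each other. Namely, (\ref{eq:mu}) gives
\begin{equation} \label{eq:sigma}
  \sigma_n := \mu_n^* + \beta_n^{-2} \mu_n = \frac{(\wt\beta_n - \beta_n)^2}{\beta_n^2 \wt\beta_n^2 \wt\gamma_n} \ge 0.
\end{equation}

\begin{theorem} \label{thm:rigid}
Suppose that $\beta_n^{-2} = \Phi(k_n)$ for all large $n$, where $\Phi$ is holomorphic and polynomially bounded in some right half-plane. Then the problem is determined by every outer arc.
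\end{theorem}
\begin{proof}
Let a second problem from the same isospectral set agree with the given one on $[0, a] \cup [\pi - a, \pi]$, where $0 < a < \pi/2$, and let $D$ be as in Lemma~\ref{lem:end}. Take a large $\varkappa$ with $\varkappa + L + 1/2 \in \mathbb{Z}$. For $h \in \mathscr{S}_{2a}$ the residue theorem gives
$$
  \sum_{k_n > \varkappa} \beta_n^{-2} \mu_n h(\lambda_n) = -\frac{1}{\pi \iu} \int_{\varkappa - \iu \infty}^{\varkappa + \iu \infty} h(k^2) \Phi(k) \frac{D(k^2)}{\chi(k^2)} k \,\du k.
$$
On the line of integration, $D / \chi$ is bounded by a power of $|k|$ times $e^{-2a |\im k|}$. Since $\mu^* \perp \mathscr{S}_{2a}$, we conclude that
\begin{equation} \label{eq:nu}
  \sum_n \sigma_n h(\lambda_n) = \int h(k^2) \,\du \nu(k), \qquad h \in \mathscr{S}_{2a}.
\end{equation}
Here $\nu$ is a complex measure carried by the line $\re k = \varkappa$ and the points $k_n < \varkappa$, and $\int e^{a |k|} \,\du |\nu| < \infty$.

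Take $h = \lambda^p \theta_\eps^2$ in~(\ref{eq:nu}) and let $\eps \to 0$. By~(\ref{eq:sigma}), Fatou's lemma and dominated convergence,
$$
  \sum_n \sigma_n k_n^{2p} = \int k^{2p} \,\du \nu(k), \qquad p = 0, 1, 2, \ldots
$$
Hence the function $\Psi(z) := \int \cosh (z k) \,\du \nu(k)$, which is holomorphic in the strip $|\im z| < a$, has nonnegative Taylor coefficients at the origin. It has no singularity on the positive real axis, so by Pringsheim's theorem its Taylor series converges everywhere. Therefore
$$
  \sum_n \sigma_n \cosh (z k_n) = \Psi(z) \le C e^{\varkappa z}, \qquad z > 0.
$$
Letting $z \to +\infty$, we see that $\sigma_n = 0$ whenever $k_n > \varkappa$. Thus $D(\lambda_n) = 0$ for all large $n$. Since $D \in \mathscr{E}_{\pi - 2a}$, (\ref{eq:Jensen}) gives $D \equiv 0$. Hence $\wt t = t$, and the two problems coincide.
\end{proof}

For a large class of problems the hypothesis can be read off from the potential.

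\begin{theorem} \label{thm:strip}
Suppose that $q = s'$ extends to a bounded continuous function on the strip $0 \le \re x \le \pi$ that is holomorphic in its interior. Then, for all $f$ and $F$, the problem $\mathscr{P}(s, f, F)$ is determined by every outer arc.
\end{theorem}
\begin{proof}
In the Banach space of functions with the stated properties, consider the equations
$$
  w_\pm(x) = \mp \iu \int_0^\infty e^{-2 k y} (q - w_\pm^2)(x \pm \iu y) \,\du y.
$$
For $\re k > 2 + \sup |q|$ their right sides are contractions of the unit ball. Hence they have solutions with $|w_\pm| \le 1$ that depend holomorphically on $k$. The functions $m_\pm := \pm \iu k + w_\pm$ satisfy $m_\pm' + m_\pm^2 = q - k^2$. Differentiation then shows that
$$
  Q[y] := \frac{(y' - m_+ y)(y' - m_- y)}{m_+ - m_-}
$$
is independent of $x$ for every solution $y$ of~(\ref{eq:SL}).

At $x = 0$ we have $\varphi' - m_\pm \varphi = -f_\uparrow \mp \iu k f_\downarrow + O(|f_\downarrow|)$. The term $f_\uparrow$ dominates for odd $M$ and the term $k f_\downarrow$ for even $M$. In both cases $|Q[\varphi]|$ is comparable to $|k|^{2M + 1}$ when $\re k$ is large. Similarly, evaluation at $x = \pi$ shows that $|Q[\psi]|$ is comparable to $|k|^{2N + 1}$. Since $Q[\psi] = \beta_n^2 Q[\varphi]$ at $k = k_n$, Theorem~\ref{thm:rigid} applies with $\Phi := Q[\varphi] / Q[\psi]$.
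\end{proof}

\subsection{Generic uniqueness} \label{ss:baire}

The problems found in the preceding subsection are dense, and a compactness argument now shows that their property is generic. Let $\mathscr{X}$ be a Fr\'{e}chet space of real functions that is continuously embedded in $\mathscr{L}_2(0, \pi)$ and contains the polynomials in $e^x$ as a dense subset. For example, $\mathscr{X}$ may be $\mathscr{L}_2(0, \pi)$, $\mathscr{W}_1^1(0, \pi)$ or $\mathscr{C}^\infty[0, \pi]$. These choices correspond to distributional, summable and smooth potentials respectively.

\begin{theorem} \label{thm:generic}
For all $f$ and $F$, the functions $s \in \mathscr{X}$ for which $\mathscr{P}(s, f, F)$ is determined by every outer arc form a dense $G_\delta$ subset of $\mathscr{X}$. The problems with this property also form a dense $G_\delta$ subset of each isospectral set.
\end{theorem}
\begin{proof}
Polynomials in $e^x$ satisfy the hypothesis of Theorem~\ref{thm:strip}. Finitely supported sequences $t$ satisfy that of Theorem~\ref{thm:rigid}, with $\Phi(k) = k^{2 (M - N)}$. This proves density in both cases.

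It remains to show, for $a = 1, 1/2, 1/3, \ldots$, that the problems not determined by $[0, a] \cup [\pi - a, \pi]$ form an $F_\sigma$ set. Write $\wt t = t + \vartheta$. By Lemma~\ref{lem:end}, a problem is not determined by this arc if and only if there is a nonzero $\vartheta \in \ell_2$ such that
\begin{equation} \label{eq:closed}
  \sum_n \frac{e^{\vartheta_n} - 1}{\gamma_n} h(\lambda_n) = \sum_n \frac{e^{-\vartheta_n} - 1}{\beta_n^2 \gamma_n} h(\lambda_n) = 0, \qquad h \in \mathscr{S}_{2a}.
\end{equation}
This condition is invariant under shifts of the spectrum. Let $\mathcal{N}_j$ be the set of problems for which it holds with $\| \vartheta \|_{\ell_2} \le j$ and $\max_{n \le j} |\vartheta_n| \ge 1/j$. We claim that $\mathcal{N}_j$ is closed.

Take a convergent sequence of problems in $\mathcal{N}_j$. Along a subsequence, the corresponding $\vartheta$ converge coordinatewise to a sequence obeying the same two bounds. Within an isospectral set, we can pass to the limit in~(\ref{eq:closed}) at once by dominated convergence.

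For convergence in $\mathscr{X}$, note that the functions $z_\pm := y \pm y^{[1]} / (\iu k)$ satisfy
$$
  z_\pm' = \pm \iu k z_\pm + s z_\mp \mp \frac{s^2}{2 \iu k} (z_+ + z_-).
$$
By Gronwall's inequality, the normalized remainders in~(\ref{eq:asymptotics}) are locally Lipschitz in $s \in \mathscr{L}_2(0, \pi)$, uniformly for $|k| \ge 1$. Hence (\ref{eq:asymptotics}) holds uniformly on compact sets of functions $s$. It follows that $\lambda_n$, $\beta_n$ and $\gamma_n$ depend continuously on $s$. It also follows that, uniformly along our sequence, $\lambda_n \ge n^2 / 2 - C$ and the numbers $1 / \gamma_n$ and $1 / (\beta_n^2 \gamma_n)$ are polynomially bounded. Dominated convergence applies again.
\end{proof}

\begin{remark}
Both endpoints are needed. If $a < \pi/2$, $0 \ne h \in \mathscr{S}_{\pi - 2a}$ and $\eps \ne 0$ is small, then $\wt\beta_n := \beta_n + \eps h(\lambda_n)$ defines a different problem that agrees with the given one on $[0, a]$.
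\end{remark}

\section{Inverse problems for almost all norming constants} \label{sec:almost}

We return to the setting of Section~\ref{sec:random}. Enlarging an arc can only help to determine a problem, so countably many arcs suffice to prove each of the two theorems below. In the proofs we may therefore fix the arc in advance.

\subsection{Arcs longer than half the interval} \label{ss:long}

A second problem agreeing with the given one on a long arc yields two entire functions whose types add up to twice the length of the unknown part. We show that $t$ can be computed from these functions, which Lemma~\ref{lem:rare} rules out.

\begin{theorem} \label{thm:long}
With probability one, the problem is determined by every arc, inner or outer, of length greater than $\pi/2$.
\end{theorem}
\begin{proof}
\emph{Outer arcs.} After shrinking the arc we may assume that $a, b < \pi/2 < a + b$. Choose $\delta$ with $2 \pi - 2a - 2b < (1 - 6 \delta) \pi$. Suppose that $\wt t \ne t$ agrees with $t$ on the arc. Lemma~\ref{lem:end} gives nonzero functions $D \in \mathscr{E}_{\pi - 2a}$ and $D_* \in \mathscr{E}_{\pi - 2b}$ such that $H(k) := D(k^2)$ and $G(k) := D_*(k^2)$ satisfy
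\begin{equation} \label{eq:quadratic}
  H(k_n) = \wt\beta_n - \beta_n, \qquad G(k_n) = \wt\beta_n^{-1} - \beta_n^{-1}.
\end{equation}
For each window let $\mathcal{X}$ consist of those $t$ for which there are $\wt t$ and an admissible pair such that (\ref{eq:quadratic}) holds and $|t_n|, |\wt t_n| \le 1$ for all $n \in I_0$. By Lemma~\ref{lem:windows}, our $t$ belongs to infinitely many of these sets.

For $t \in \mathcal{X}$ and $n \in I_4 \setminus Z$ put
\begin{align*}
  S_n &:= (-1)^n k_n^{M - N} H(k_n) = e^{\wt t_n} - e^{t_n}, \\
  P_n &:= -k_n^{2 (M - N)} H(k_n) / G(k_n) = e^{t_n + \wt t_n}.
\end{align*}
Then $2 e^{t_n} = \sqrt{S_n^2 + 4 P_n} - S_n$. By Lemma~\ref{lem:classes}, the numbers $S_n$ and $P_n$, and hence also $t_n$, vary by $O(r \eta)$ within a class. Lemma~\ref{lem:rare} completes the proof for outer arcs.

\emph{Inner arcs.} Now $a + b < \pi/2$, and we choose $\delta$ with $2a + 2b < (1 - 6 \delta) \pi$. Suppose that $\wt t \ne t$ agrees with $t$ on $[a, \pi - b]$, and arrange that $\wt s = s$ there. On this arc the Wronskians
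$$
  U := W(\varphi, \wt\varphi), \qquad V := W(\psi, \wt\psi), \qquad X := W(\varphi, \wt\psi), \qquad Y := W(\wt\varphi, \psi)
$$
do not depend on $x$. Evaluation at $x = a$ and at $x = \pi - b$ shows that $U \in \mathscr{E}_{2a}$ and $V \in \mathscr{E}_{2b}$. The Pl\"{u}cker identity and the definition of $\beta_n$ give
\begin{equation} \label{eq:Plucker}
  \chi^2 = U V + X Y, \qquad V(\lambda_n) = \beta_n \wt\beta_n U(\lambda_n), \qquad X(\lambda_n) = \wt\beta_n U(\lambda_n).
\end{equation}

If one of $U$ and $V$ vanished identically, then so would the other, by~(\ref{eq:Jensen}). On the arc, $\wt\varphi$ and $\wt\psi$ would then equal $\varphi$ and $\psi$ multiplied by entire functions of $\lambda$. These functions would be identically $1$ by~(\ref{eq:asymptotics}), which would give $\wt t = t$. Hence $U$ and $V$ are nonzero. Regarded as functions of $k$, they form an admissible pair in infinitely many windows.

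By~(\ref{eq:Plucker}), $\beta_n = V(\lambda_n) / X(\lambda_n)$ whenever $U(\lambda_n) \ne 0$, so we have to recover $X$ from $U$ and $V$. The function $X$ is the characteristic function of the problem built from $f$, from $s$ on $[0, \pi - b]$, from $\wt s$ on $[a, \pi]$ and from $\wt F$. Its zeros are therefore $\xi_n^2$, where $\xi_n$ is real for large $n$ and $\xi_n - k_n \to 0$. Define the following functions of $k$:
$$
  U_0 := k^{-2M-1} U, \qquad V_0 := k^{-2N-1} V, \qquad X_0 := k^{-2L-1} X, \qquad \chi_0 := k^{-2L-1} \chi.
$$
Then (\ref{eq:Plucker}) implies
\begin{equation} \label{eq:normalized}
\begin{gathered}
  \chi_0^2(\xi_n) = U_0(\xi_n) V_0(\xi_n), \\
  V_0(k_n) = e^{t_n + \wt t_n} U_0(k_n), \qquad |X_0(k_n)| = e^{\wt t_n} |U_0(k_n)|.
\end{gathered}
\end{equation}

Let $\eps$ be a small absolute constant. The following hold in every window with sufficiently large $c$.
\begin{enumerate}
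\item[(a)] The functions $U_0$, $V_0$, $X_0 - \sin \pi (k + L)$ and $\chi_0 - \sin \pi (k + L)$, together with their first derivatives, are bounded by $\eps$ for $|\re k - c| \le 2r$, $|\im k| \le 1$.
\item[(b)] $|t_n| + |\wt t_n| + |\xi_n - k_n| + |k_n - n + L| \le \eps$ for $n \in I_0$.
\item[(c)] In $B_3$ we have $X = \pm e^{\omega} \prod_{j \in I_2} (k - \xi_j)$, where $\omega$ is holomorphic, real on the real axis, and $|\re \omega| \le c^2$.
\end{enumerate}
Indeed, (a) follows from~(\ref{eq:asymptotics}) and Cauchy's estimates, (b) is clear, and (c) is proved as in Lemma~\ref{lem:windows}.

Let $\mathcal{X}$ consist of those $t$ that admit a second problem for which $(U, V)$ is admissible and (a)--(c) hold. Our $t$ belongs to infinitely many of these sets. As the label we take the signs of $\chi_0(\xi_n)$ for $n \in I_2$, the sign in (c), and the function $\omega$ from (c) with accuracy $\eta$ on $B_4$. As in Lemma~\ref{lem:classes}, there are at most $3^{2r} \exp O(\log^2 c) \le c^r$ labels. It remains to compare two elements $t$ and $t^\sharp$ of $\mathcal{X}$ with the same class and the same label.

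Let $n \in I_2$ and $d_n := |U_0(k_n)|$. By (a), (b) and~(\ref{eq:normalized}),
\begin{equation} \label{eq:offset}
  d_n / 4 \le |\xi_n - k_n| \le d_n / 2.
\end{equation}
If $n \in Z$, then $d_n \le \eta$, and so $|\xi_n^\sharp - \xi_n| \le \eta$.

If $n \notin Z$, then $d_n > 0$. By (a), both $U_0$ and $V_0$ equal $U_0(k_n) (1 + O(\eps))$ in the disc $|k - k_n| \le 2 d_n$. Hence Lemma~\ref{lem:classes}(ii) applies with $d = d_n$. The interval $|k - k_n| \le d_n$ contains both $\xi_n$ and $\xi_n^\sharp$, and on it the function $\Gamma := \sqrt{U_0 V_0}$ satisfies
$$
  \Gamma' = O(\eps), \qquad \Gamma^\sharp - \Gamma = O(r \eta d_n).
$$
By~(\ref{eq:normalized}), $\xi_n$ and $\xi_n^\sharp$ solve $\chi_0 = \pm \Gamma$ and $\chi_0 = \pm \Gamma^\sharp$ respectively, with the same sign. Since $|\chi_0'| \ge 2$ on this interval, $\xi_n^\sharp - \xi_n = O(r \eta d_n)$.

Now let $n \in I_4 \setminus Z$. The estimates just obtained, together with~(\ref{eq:offset}) for $j = n$, give
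$$
  \frac{k_n - \xi_j^\sharp}{k_n - \xi_j} = 1 + O(r \eta), \qquad j \in I_2.
$$
By (c), $X^\sharp(\lambda_n) / X(\lambda_n) = 1 + O(r^2 \eta)$. Also $V^\sharp(\lambda_n) / V(\lambda_n) = 1 + O(r \eta)$. Hence $|t_n^\sharp - t_n| = O(r^2 \eta) \le c \eta$, and Lemma~\ref{lem:rare} completes the proof.
\end{proof}

\subsection{Arcs shorter than half the interval} \label{ss:short}

For short arcs we construct a second problem from Lemma~\ref{lem:linear}. The sequence $\Omega$ now depends on the unknowns, and a fixed point argument takes care of this.

\begin{theorem} \label{thm:short}
With probability one, the problem is determined by no arc, inner or outer, of length less than $\pi/2$.
\end{theorem}
\begin{proof}
For an outer arc put $\tau_1 := 2b$ and $\tau_2 := 2a$. An inner arc can be enlarged so that $a, b < \pi/2 < a + b$, and then we put $\tau_1 := \pi - 2a$ and $\tau_2 := \pi - 2b$. In both cases $\tau_1 + \tau_2 < \pi$. Let $t$, $p$, $\eps_0$ and $K$ be as in Lemma~\ref{lem:linear}.

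For $\eps > 0$ let $\mathcal{K}$ be the set of pairs $(u, v)$ such that
$$
  u \perp \mathscr{S}_{\tau_1}, \qquad v \perp \mathscr{S}_{\tau_2}, \qquad u_0 = \eps, \qquad |u_n| + |v_n| \le K \eps e^{-\sqrt{k_n} / 2}.
$$
This set is nonempty, convex, and compact in the topology of coordinatewise convergence. For $(u, v) \in \mathcal{K}$ we define $\Omega_n := 1 + \gamma_n v_n$ in the outer case. In the inner case we define $\Omega_n := \Omega_n^+ / \Omega_n^-$, where
$$
  \Omega_n^+ := 1 + \mathcal{C}_n[v / \beta] - \beta_n^{-1} \mathcal{C}_n[v], \qquad \Omega_n^- := 1 - \mathcal{C}_n[\beta u] + \beta_n \mathcal{C}_n[u].
$$

We claim that $\Omega$ is positive and $(p, \eps_0)$-regular throughout $\mathcal{K}$ if $\eps$ is small. In the outer case this is obvious. In the inner case let $z$ be any of the sequences $u$, $v$, $\beta u$, $v / \beta$. Expanding $1 / (\lambda_n - \lambda_j)$ in a finite geometric series, we obtain for each $l \ge 1$
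$$
  \mathcal{C}_n[z] = \sum_{i=1}^l \lambda_n^{-i} \sum_j z_j \lambda_j^{i-1} + O(\eps \lambda_n^{-l}),
$$
uniformly on $\mathcal{K}$. All the inner sums are $O(\eps)$, and for $z = u$ and $z = v$ they vanish by Lemma~\ref{lem:Cauchy}. Since $\beta_n^{\pm 1}$ is polynomially bounded, the claim follows on taking $l$ large.

Each $\Omega_n$ is continuous on $\mathcal{K}$. Hence the set-valued map
$$
  (u, v) \mapsto \{ (u', v') \in \mathcal{K} \colon v_n' = \beta_n^2 \Omega_n(u, v) u_n' \text{ for all } n \}
$$
has a closed graph and convex values, and these values are nonempty by Lemma~\ref{lem:linear}. By the Kakutani--Fan theorem~\cite{F52}, such a map of a nonempty compact convex subset of a locally convex space has a fixed point. We thus obtain $(u, v) \in \mathcal{K}$ with
\begin{equation} \label{eq:fixed}
  v_n = \beta_n^2 \Omega_n u_n, \qquad n \ge 0.
\end{equation}
Since $\Omega_n = 1 + O(1 / \lambda_n)$, the numbers $\wt\beta_n := \Omega_n \beta_n$ define a problem in the same isospectral set.

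In the outer case, (\ref{eq:mu}) and~(\ref{eq:fixed}) give $\mu = v$ and $\mu^* = -u \ne 0$. Thus the two problems are distinct, and they agree on the arc by Lemma~\ref{lem:end}.

In the inner case consider the following solutions of~(\ref{eq:SL}):
$$
  \wh\varphi := (1 - \mathcal{C}[\beta u]) \varphi + \mathcal{C}[u] \psi, \qquad \wh\psi := (1 + \mathcal{C}[v / \beta]) \psi - \mathcal{C}[v] \varphi.
$$
Their residues at $\lambda_n$ cancel, so they are entire in $\lambda$. If $\phi_n$ denotes $\partial_\lambda (\psi - \beta_n \varphi)$ at $\lambda = \lambda_n$, then their values at $\lambda_n$ are
$$
  \wh\varphi = \Omega_n^- \varphi + u_n \phi_n, \qquad \wh\psi = \beta_n \Omega_n^+ \varphi + \beta_n^{-1} v_n \phi_n.
$$
By~(\ref{eq:fixed}), $\wh\psi(x, \lambda_n) = \wt\beta_n \wh\varphi(x, \lambda_n)$. Consequently the functions
$$
  \frac{W(\wh\varphi, \wh\psi)}{\chi} = (1 - \mathcal{C}[\beta u]) (1 + \mathcal{C}[v / \beta]) + \mathcal{C}[u] \mathcal{C}[v] \qquad \text{and} \qquad \frac{\wh\varphi \wt\psi - \wh\psi \wt\varphi}{\chi}
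$$
are entire. The first tends to $1$ on the circles $C_j$, so it is identically $1$.

Let $a < x < \pi - b$. Then $\pi - 2x < \tau_1$ and $2x - \pi < \tau_2$, so Lemma~\ref{lem:Cauchy} and~(\ref{eq:asymptotics}) give
$$
  \wh\varphi = O \bigl( |k|^M e^{x |\im k|} \bigr), \qquad \wh\psi = O \bigl( |k|^N e^{(\pi - x) |\im k|} \bigr)
$$
on these circles. The second function is therefore $O(1/k)$ there, and it vanishes identically. By Lemma~\ref{lem:identify}, the two problems agree on $[a, \pi - b]$, and $\wt\varphi = \pm \wh\varphi$ on this arc for $\lambda < \lambda_0$. If the problems were equal, this would force $\mathcal{C}[u] \equiv 0$, contrary to $u_0 = \eps$.
\end{proof}

\begin{remark}
Category and measure thus give opposite answers for outer arcs of length less than $\pi/2$. In every isospectral set, the problems determined by such an arc contain a dense $G_\delta$ set by Theorem~\ref{thm:generic}, and they have probability zero by Theorem~\ref{thm:short}.
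\end{remark}

\end{document}
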